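# Identification of Preferences and Meeting Rates in One-to-one Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** People may marry their own kind because they prefer to, or because they meet few others. We ask whether counts of marriages can separate the two explanations. In a large one-to-one market where each person knows finitely many potential partners, we prove that the stable marriage function is real analytic in the populations, up to and including populations in which one side vanishes. Under a support condition, marriage tables for any set of populations of positive measure then identify all meeting rates when utility is transferable. When it is not, and acceptability also satisfies an independence condition, the tables identify the meeting rates and, separately for men and women, the choice probabilities on every finite menu. Neither condition can be dropped. The results use no excluded covariates, parametric distributions, or transition data, and they allow unobserved traits to interact. In a separable model we give closed-form expressions for the meeting rates, one of which needs only a single market.

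## 1 Introduction

In a one-to-one matching market, each agent can have at most one partner from the other side. Marriage is the leading example. A marriage requires that two people meet, that he chooses her, and that she chooses him. A census records only the cases in which all three things happened. The distinction matters for policy: integrating schools or neighborhoods will raise intermarriage substantially if the groups seldom meet, but not if one of them rejects the other.

Separating these forces is an old problem (Kalmijn, 1998), and the standard models do not solve it. Without transfers, the large-market limit of Dagsvik (2000) and Menzel (2015) depends on the two partners' systematic utilities only through their sum. With transfers, differences in meeting rates are absorbed into the surplus estimated from the Choo and Siow (2006) model (Jaffe and Weber, 2019). Chiappori, Nguyen and Salanié (2026) summarize the prevailing view: frictions and unobserved heterogeneity make essentially the same cross-sectional predictions, so that data on transitions are needed to tell them apart. This leaves two questions. Can marriage counts identify who meets whom? Can they identify what each side wants?

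We answer both for markets in which the friction is limited acquaintance. Each pair meets with a probability that depends on their observed types, everyone has finitely many acquaintances, and the matching is stable among acquainted pairs. Utilities may depend on unobserved traits of both partners and on a pair-specific shock. The researcher sees marriage tables from markets that have the same primitives and different populations.

The difficulty is that a man's options depend on whom his acquaintances could otherwise marry, which depends in turn on his rivals' options. For types $x$ and $y$ with populations $n_x$ and $f_y$, the mass of marriages is

$$
\mu_{xy}=n_xf_y\cdot\underbrace{m_{xy}}_{\text{meeting rate}}\cdot\underbrace{\mathbb P(\text{the pair can improve on both partners' alternatives})}_{\sigma_{xy}(n,f)} .
$$

Populations move $\sigma_{xy}$ and leave $m_{xy}$ fixed. If men were vanishingly few, they would have no rivals, and their marriages would be ordinary choice data. Such a market is never observed. Our main step shows that the observed markets determine it, because $\sigma_{xy}$ is analytic on the entire closed orthant of populations. The reason is an accounting identity: each round in a chain of displacements has some chance of ending with a person who would otherwise be single.

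Proposition 3.4 then identifies the meeting rates and each side's choice probabilities. Proposition 3.6 shows that the conclusion fails without either of its two substantive assumptions. Since analytic continuation is hard to use in samples, Section 3.3 gives two arguments that avoid it in a separable model without transfers. One uses first derivatives of the marriage function at one point. The other uses a single market divided into districts.

**Related Literature.** Table 1 places our results among those for large one-to-one markets. Chiappori and Salanié (2016) survey the field.

*Table 1: What Marriage Counts Identify*

| | With transfers | Without transfers |
|---|---|---|
| Unlimited acquaintance | The systematic surplus, given separability and known shock distributions (Choo and Siow, 2006; Galichon and Salanié, 2022) | The sum of the two systematic utilities (Dagsvik, 2000; Menzel, 2015) |
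| Limited acquaintance, *this paper* | Meeting rates, and the probabilities of surplus-maximizing choices | Meeting rates, men's choice probabilities, and women's choice probabilities |

Diamond and Agarwal (2017) show that one-to-one matches from one market do not identify the distribution of a latent index of attractiveness. Fox, Yang and Hsu (2018) identify unobserved complementarities from many markets with transfers, using observed characteristics that shift the surplus. In many-to-one markets, He, Sinha and Sun (2024) and Agarwal and Somaini (2022) identify both sides' preferences with excluded variables on each side. We use no such variables for our main result. In Section 3.3 we borrow from He, Sinha and Sun (2024) and Matzkin (2019) the technique of differentiating match probabilities to obtain a linear system.

Work that separates meetings from preferences has typically used records of contacts (Hitsch, Hortaçsu and Ariely, 2010; Belot and Francesconi, 2013) or transitions (Goussé, Jacquemet and Robin, 2017). For friendship networks, Currarini, Jackson and Pin (2010) use variation in group sizes within a parametric model, and Alvarez, Pinto and Ponczek (2022) use a dynamic model.

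Our limiting equations are of a known kind. See Arnosti (2015, 2022) and Aguiar and Hong (2026) for stable matching, and Aldous (2001), Gamarnik, Nowicki and Swirszcz (2006), and Wästlund (2012) for optimal matching. Angelis and Bramoullé (2026) write matching probabilities as Laplace transforms under a one-round offer protocol. Recovering a mixing distribution from derivatives at zero is also familiar, for example from Fox, Kim, Ryan and Bajari (2012). Our contribution is the analyticity of the two-sided equilibrium and the identification results.

Section 2 sets out the model, Section 3 gives the identification results, and Section 4 concludes. Proofs are in the Appendix.

## 2 Model

Men have observed types $x\in\mathcal X$ and women have observed types $y\in\mathcal Y$. Both sets are finite, and $d=|\mathcal X|+|\mathcal Y|$. A *population* is a vector $\pi=(n,f)\in[0,\infty)^d$. The market of size $N$ has $\lfloor Nn_x\rfloor$ men of type $x$ and $\lfloor Nf_y\rfloor$ women of type $y$.

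Each man independently draws an unobserved trait $\theta\sim P_x$, and each woman a trait $\omega\sim Q_y$, from standard Borel spaces. We write $a=(x,\theta)$ and $b=(y,\omega)$. Given all traits, each man–woman pair independently draws real numbers $(U,V)$ from a distribution that depends measurably on $(a,b)$. Being single gives utility zero. The symbols $\mathbb E_{xy}$ and $\mathbb P_{xy}$ refer to a random pair of types $x$ and $y$, and $\mathbb E[Z;A]$ means $\mathbb E[Z\mathbf 1_A]$.

A pair is *acquainted* with probability $m_{xy}/N$, independently of everything else. The numbers $m_{xy}\in[0,\infty)$ are the *meeting rates*. A man of type $x$ thus knows about $m_{xy}f_y$ women of type $y$. Only acquainted pairs can marry.

**Assumption 2.1.** *Given $(a,b)$, neither $U$ nor $V$ has atoms. One of the following holds, and the researcher knows which.*

- *(N) There are no transfers. A husband receives $U$ and his wife receives $V$.*
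- *(T) Utility is transferable, and $U=V$ is the surplus that the couple divides. On $(0,\infty)$, $U$ has a conditional density $k(w|a,b)$ that is positive, bounded by a constant $\bar k$, and continuously differentiable in $w$, with $\mathbb E_{xy}\int_0^\infty w\,|k'(w|a,b)|\,dw<\infty$.*

The traits can represent tastes, the value of being single, and attractiveness. They may interact across partners, and under (N) the variables $U$ and $V$ may be dependent. Case (T) includes any integrable function of $(a,b)$ plus an independent normal, logistic, or Gumbel shock.

A *structure* consists of the meeting rates, the trait distributions, and the conditional distributions of $(U,V)$.

### 2.1 Stable Outcomes

For a given pair, define

$$
\bar U(v)=\begin{cases}U&\text{if }v<V\\-\infty&\text{otherwise}\end{cases}\quad\text{under (N)},\qquad \bar U(v)=U-v\quad\text{under (T)}.
$$

Define $\bar V(u)$ symmetrically. Both functions are nonincreasing, and

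$$
u<\bar U(v)\iff v<\bar V(u). \tag{1}
$$

Either inequality says that marrying can give the man more than $u$ and the woman more than $v$.

An *outcome* is a matching of acquainted pairs together with payoffs $u_i$ and $v_j$. Singles receive zero, and couples receive payoffs as in Assumption 2.1. The outcome is *stable* if all payoffs are nonnegative and $u_i\ge\bar U_{ij}(v_j)$ for every acquainted pair $ij$. Stable outcomes exist (Gale and Shapley, 1962; Shapley and Shubik, 1971). We do not restrict which one is selected.

### 2.2 The Marriage Function

Consider an acquainted pair in a large market. Let $R\ge0$ be the best utility the man can obtain without this woman, and let $R'\ge0$ be her counterpart. Write $g(a,\cdot)$ and $h(b,\cdot)$ for their distribution functions. Given $(a,b)$, the variables $R$, $R'$ and $(U,V)$ are independent.

For bounded measurable $\psi$ and $\varphi$, and for $u,v\ge0$, set

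$$
\begin{aligned}
\mathcal A\psi(a,u)&=\sum_y f_ym_{xy}\,\mathbb E_{xy}\big[\psi(b,\bar V(u));\,\bar V(u)>0\mid\theta\big],\\
\mathcal B\varphi(b,v)&=\sum_x n_xm_{xy}\,\mathbb E_{xy}\big[\varphi(a,\bar U(v));\,\bar U(v)>0\mid\omega\big].
\end{aligned}
$$

The number of other women who would give the man more than $u$ is Poisson with mean $\mathcal Ah(a,u)$. This leads to the system

$$
g=\exp(-\mathcal Ah),\qquad h=\exp(-\mathcal Bg), \tag{2}
$$

and to the *marriage function*

$$
\mu_{xy}(\pi)=n_xf_y\,m_{xy}\,\sigma_{xy}(\pi),\qquad \sigma_{xy}(\pi)=\mathbb P_{xy}\big(R<\bar U(R')\big). \tag{3}
$$

The next result justifies these definitions.

**Proposition 2.2.** *Under Assumption 2.1, for every $\pi\in[0,\infty)^d$, system (2) has exactly one bounded measurable solution, and it consists of distribution functions. Under any selection of stable outcomes, the number of $xy$ marriages divided by $N$ converges in probability to $\mu_{xy}(\pi)$.*

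The researcher observes $\mu(\pi)$ for $\pi$ in a set $\mathcal P\subset(0,\infty)^d$ of positive Lebesgue measure. This set may be arbitrarily small. The structure, including the meeting rate per potential partner, is the same in all these markets. A feature is *identified* if it is common to all structures that satisfy the stated assumptions and generate these data.

We write $p_{xy}=f_ym_{xy}\sigma_{xy}$ for the probability that a man of type $x$ marries a woman of type $y$, and $p_{x0}=1-\sum_yp_{xy}$. For women, $q_{xy}=n_xm_{xy}\sigma_{xy}$ and $q_{0y}=1-\sum_xq_{xy}$. These remain well defined when some populations are zero.

## 3 Nonparametric Identification

We first show that the data determine marriage probabilities at all populations. We then recover the primitives from populations in which one side vanishes.

### 3.1 Identifying Marriage Probabilities at All Populations

Call a function on a closed orthant *analytic* if, near each point, it is the restriction of a real analytic function defined on an open set.

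**Proposition 3.1.** *Under Assumption 2.1, the solution $(g,h)$, with the supremum norm, and each $\sigma_{xy}$ are analytic in $(\pi,m)$ on the closed nonnegative orthant. Consequently, $p_{xy}(\pi)$ and $q_{xy}(\pi)$ are identified for every $\pi\in[0,\infty)^d$.*

The distributions of utilities need not be analytic. Analyticity comes from the Poisson numbers of acquaintances. What has to be proved is that equilibrium feedback never creates a singularity, including at balanced sex ratios.

### 3.2 Identifying Meeting Rates and Preferences

Define the acceptance rates

$$
\alpha_{xy}(\theta)=\mathbb P_{xy}(U>0\mid\theta),\qquad \beta_{xy}(\omega)=\mathbb P_{xy}(V>0\mid\omega),
$$

and let $\bar\alpha_{xy}$ and $\bar\beta_{xy}$ be their means.

#### 3.2.1 An Example with One Type on Each Side

Take case (N), and suppose that $(\theta,U)$ is independent of $(\omega,V)$. When $n=0$, a man stays single exactly when he has no mutually acceptable acquaintance. Therefore

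$$
p_{10}(0,f)=\mathbb E\exp\{-f\,m\bar\beta\,\alpha(\theta)\}.
$$

By Proposition 3.1 the left side is known for all $f$. It is the Laplace transform of $m\bar\beta\alpha(\theta)$, whose distribution is thus known too.

If some men find nearly every woman acceptable, the upper endpoint of this distribution is $m\bar\beta$. Dividing the mean by the endpoint gives $\bar\alpha$. The same argument at $f=0$ gives $m\bar\alpha$ and $\bar\beta$. So the three factors of $m\bar\alpha\bar\beta$ are separately identified.

#### 3.2.2 The General Case

We describe preferences by the choices people would make if they faced no competition. A *menu* $\kappa\in\{0,1,\dots\}^{\mathcal Y}$ contains $\kappa_y$ randomly drawn women of each type $y$. For a random man of type $x$, let $\rho_x(y|\kappa)$ be the probability that his largest $U$ on the menu is positive and comes from a woman of type $y$. Define $\rho_y(x|\kappa)$ for women in the same way.

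Under (N), these are the probabilities that an experiment offering people willing partners would measure. Under (T), they describe surplus-maximizing choices.

**Assumption 3.2.** *In case (N), for each $(x,y)$ and under $\mathbb P_{xy}$, the event $\{V>0\}$ is independent of $(\theta,U)$, and the event $\{U>0\}$ is independent of $(\omega,V)$.*

This restricts only the comparison with being single. Rankings among acceptable partners may still reflect unobserved attractiveness and may be reciprocal. The assumption holds if $(\theta,U)$ and $(\omega,V)$ are independent, as with the independent taste shocks of Menzel (2015). It also holds, under arbitrary dependence, if everyone is acceptable. It imposes nothing in case (T).

**Assumption 3.3.** *For each $(x,y)$, $\operatorname{ess\,sup}\alpha_{xy}=\operatorname{ess\,sup}\beta_{xy}=1$.*

This holds, for example, if each person's value of being single has an independent additive component that is unbounded below.

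**Proposition 3.4.** *Under Assumptions 2.1, 3.2 and 3.3, the following are identified:*

1. *every meeting rate $m_{xy}$;*
2. *the distributions of $\alpha_{xy}(\theta)$ and $\beta_{xy}(\omega)$, whenever $m_{xy}>0$;*
3. *the choice probabilities $\rho_x(\cdot|\kappa)$ and $\rho_y(\cdot|\kappa)$, for every menu made up of types that the chooser meets at a positive rate.*

The familiar additive specifications are special cases.

**Corollary 3.5.** *Suppose that all meeting rates are positive and that one of the following holds.*

- *Under (N), $U_{ij}=u_{xy}+\varepsilon_{ij}-\varepsilon_{i0}$ and $V_{ij}=v_{xy}+\eta_{ij}-\eta_{0j}$.*
- *Under (T), $U_{ij}=\Phi_{xy}+\varepsilon_{iy}+\eta_{xj}+\nu_{ij}$, and Assumption 2.1 holds.*

*If the shocks are independent and have known, atomless distributions with full support, then $(m,u,v)$ is identified in the first case and $(m,\Phi)$ in the second.*

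*Remark.* This does not conflict with the Dagsvik–Menzel limit. With standard Gumbel shocks, $\alpha(\theta)=1-\exp(-e^uZ)$ for a standard exponential $Z$, and $\bar\beta=e^v/(1+e^v)$. Let $u,v\to-\infty$ with $me^{u+v}$ fixed. Then $m\bar\beta\alpha(\theta)\to me^{u+v}Z$, and only the product remains. The information that separates the three parameters disappears as the number of acquaintances diverges. We should therefore expect weak identification when that number is very large.

Neither of the two assumptions can be removed from Proposition 3.4.

**Proposition 3.6.** *Fix $\gamma\in(0,1)$ and maintain Assumption 2.1.*

1. *For every structure satisfying Assumption 3.2, there is another that satisfies it, has meeting rates $m/\gamma$, and has the same marriage function.*
2. *In case (N), for every $m>0$ there are two structures that satisfy Assumption 3.3, have meeting rates $m$ and $m/\gamma$, and have the same marriage function.*

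### 3.3 Practical Issues

Proposition 3.4 extrapolates far from the observed populations, uses many markets, and uses variation in their size. We now relax each requirement at the cost of further restrictions.

Call a structure *separable* if it is in case (N) and $(\theta,U)$ is independent of $(\omega,V)$ under every $\mathbb P_{xy}$. Let $S_{xy}(u|\theta)=\mathbb P_{xy}(U>u\mid\theta)$. For $t\in[0,\infty)^{\mathcal Y}$, define

$$
D_{xy}(t)=t_y\,\mathbb E_{xy}\Big[\exp\Big\{-\sum_{y'}t_{y'}S_{xy'}(U|\theta)\Big\};\,U>0\Big]. \tag{4}
$$

This is men's demand for type $y$ when the numbers of offers from each type are independent Poisson variables with means $t$. Let $D^*_{xy}$ be women's demand for type $x$, defined likewise.

In a separable structure, the mean numbers of offers are

$$
X_{xy}=f_ym_{xy}\,\mathbb E_{xy}[h(b,V);V>0],\qquad Y_{xy}=n_xm_{xy}\,\mathbb E_{xy}[g(a,U);U>0].
$$

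By independence, $g(a,u)=\exp\{-\sum_yX_{xy}S_{xy}(u|\theta)\}$, and the probability in (3) factors. Hence

$$
p_{xy}=D_{xy}(X_{x\cdot}),\qquad q_{xy}=D^*_{xy}(Y_{\cdot y}),\qquad X_{xy}Y_{xy}=m_{xy}\,\mu_{xy}. \tag{5}
$$

**Local Variation.** Let $E^x_{yy'}=\partial\log D_{xy}/\partial\log t_{y'}$, evaluated at $X_{x\cdot}$. Let $F^y_{xx'}=\partial\log D^*_{xy}/\partial\log t_{x'}$, evaluated at $Y_{\cdot y}$. These matrices are each side's substitution patterns in the market at hand.

**Condition 3.7.** *For every $(x,y)$, the $d\times d$ Jacobian of $\pi\mapsto\big((p_{xy'})_{y'},(q_{x'y})_{x'}\big)$ is nonsingular.*

The condition involves only observables.

**Proposition 3.8.** *Consider a separable structure in which every $\mu_{xy}$ is positive on $(0,\infty)^d$.*

1. *Condition 3.7 holds at almost every $\pi\in(0,\infty)^d$.*
2. *At any such $\pi$, the marriage function and its first derivatives determine $E^x$, $F^y$, and the matrix $\partial\log\mu/\partial\log m$.*
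3. *At any such $\pi$,*

$$
m_{xy}\ \ge\ \frac1{\mu_{xy}}\cdot\frac{\sum_{y'}p_{xy'}E^x_{y'y}}{p_{x0}}\cdot\frac{\sum_{x'}q_{x'y}F^y_{x'x}}{q_{0y}}, \tag{6}
$$

*with equality if everyone is acceptable.*

Part 2 gives the marginal effect on marriages of bringing two groups into closer contact, and it does not need Assumption 3.3.

With one type on each side, let $e_n$ and $e_f$ be the elasticities of $\mu$ with respect to $n$ and $f$. The right side of (6) is then

$$
\frac{\mu}{(n-\mu)(f-\mu)}\cdot\frac{(e_n+e_f-1)^2}{e_ne_f}.
$$

**One Market.** Suppose that observed types are $(x,\ell)$ and $(y,\ell')$, where $\ell,\ell'\in\{1,\dots,K\}$ are districts. Districts affect meetings, but not the distributions of traits or utilities. The unknown rates $m_{xy}(\ell,\ell')$ are positive and symmetric in $(\ell,\ell')$, and $m_{xy}(\ell,\ell)$ does not depend on $\ell$. Any positive function of $x$, $y$ and distance qualifies.

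All populations are positive. Define the observables

$$
M_{xy}(\ell,\ell')=\frac{\mu_{x\ell,y\ell'}}{n_{x\ell}f_{y\ell'}},\qquad
\xi_{xy}(\ell)=\frac{\sum_{\ell'}\mu_{x\ell,y\ell'}}{n_{x\ell}}\left[\frac{M_{xy}(1,1)\,M_{xy}(1,\ell)}{M_{xy}(\ell,\ell)\,M_{xy}(\ell,1)}\right]^{1/2}.
$$

**Proposition 3.9.** *In this setting, suppose that the structure is separable and everyone is acceptable. Suppose also that, for each $x$, the vectors $\xi_{x\cdot}(1),\dots,\xi_{x\cdot}(K)$ span $\mathbb R^{\mathcal Y}$, and that the corresponding condition holds for women. Then one marriage table, with its populations, identifies every $m_{xy}(\ell,\ell')$ and the mean numbers of offers received on each side in every district.*

The proof shows that the rank condition holds exactly when the vectors of mean offers span $\mathbb R^{\mathcal Y}$ across districts. It thus asks that districts differ in composition.

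**Population Shares.** One may prefer to assume that the number of acquaintances does not grow with market size. Then $N$ is the total population and $\pi$ lies in the unit simplex. By the analyticity in Proposition 3.1, data on a subset of positive $(d-1)$-dimensional measure determine $p$ on the whole simplex. If $U,V>0$ almost surely, then $p_{x0}=e^{-m_{xy}}$ at the vertex $f_y=1$. In that case shares alone identify the meeting rates, under (N) or (T), without separability.

## 4 Concluding Remarks

When people have finitely many acquaintances, cross-sections of marriages can separate opportunities from preferences. Without transfers, they can also separate what men want from what women want. Variation in populations is enough for both.

The results have limits. We identify each side's choice probabilities, and make no claim about the joint distribution of the two sides' utilities or about cardinal surplus in the nonparametric model. The friction is a fixed set of acquaintances, so sequential search is not covered. Finally, the general argument establishes identification and does not provide a stable estimator. For empirical work, the linear systems behind Propositions 3.8 and 3.9 are the more promising route.

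## Appendix

We use three standard results.

- *Zero sets* (Mityagin, 2020). A real analytic function on a connected open subset of Euclidean space that vanishes on a set of positive measure vanishes everywhere.
- *Analytic implicit function theorem* (Deimling, 1985, §15). Let $\Psi(g,z)$ be an analytic map between Banach spaces with $\Psi(g_0,z_0)=0$ and $\partial_g\Psi(g_0,z_0)$ invertible. Then $\Psi(g,z)=0$ has an analytic solution $g(z)$ near $z_0$ with $g(z_0)=g_0$.
- *Krein–Rutman theorem* (Deimling, 1985, §19). If a compact positive operator on a Banach lattice has positive spectral radius, then that radius is an eigenvalue with a nonzero nonnegative eigenvector.

Throughout, $\|\cdot\|$ is the supremum norm on bounded measurable functions. We write $\int\cdot\,dn$ for $\sum_xn_x\int\cdot\,dP_x$, and $\int\cdot\,df$ for $\sum_yf_y\int\cdot\,dQ_y$. "Almost every" man or woman refers to these measures. Each statement about one side also holds for the other.

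**Preliminaries.** The operator $\mathcal A$ is positive and bounded. Explicitly,

$$
\mathcal A\psi(a,u)=\sum_yf_ym_{xy}\times\begin{cases}\mathbb E_{xy}[\psi(b,V);\,U>u,\,V>0\mid\theta]&\text{under (N)},\\[2pt] \mathbb E_{xy}\big[\int_0^\infty\psi(b,v)\,k(u+v|a,b)\,dv\mid\theta\big]&\text{under (T)}.\end{cases}
$$

It has three further properties.

- **(a)** $\mathcal A\psi(a,\cdot)$ is continuous on $[0,\infty)$ and vanishes at infinity. This follows from dominated convergence, using the absence of atoms under (N) and continuity of translation in $L^1$ under (T).
- **(b)** If $\psi\ge0$ and $\mathcal A\psi(a,0)=0$, then $\mathcal A\psi(a,\cdot)=0$. Under (N), the function is nonincreasing in $u$. Under (T), positivity of $k$ forces $\psi=0$ almost everywhere in each term with $f_ym_{xy}>0$.
- **(c)** If $\psi(b,\cdot)=0$ for almost every woman, then $\mathcal A\psi=0$ everywhere.

Suppose that $g(a,\cdot)$ and $h(b,\cdot)$ are distribution functions of nonnegative variables with no atoms except at zero. Then $\mathbb P_{xy}(R<\bar U(R'))$ equals

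$$
B_{xy}(g,h)=\begin{cases}\mathbb E_{xy}[g(a,U)h(b,V);\,U>0,\,V>0]&\text{under (N)},\\[2pt] -\mathbb E_{xy}\int_0^\infty\!\!\int_0^\infty g(a,u)h(b,v)\,k'(u+v|a,b)\,du\,dv&\text{under (T)}.\end{cases} \tag{7}
$$

The second line follows from Fubini's theorem and the identity

$$
\mathbb P(U>s+s'\mid a,b)=-\int_s^\infty\!\!\int_{s'}^\infty k'(u+v|a,b)\,dv\,du .
$$

By Assumption 2.1, $B_{xy}$ is a bounded bilinear form in both cases.

**Lemma A.1.** *Let $(g,h)$ be a solution of (2) that consists of distribution functions. For bounded $\varphi,\psi\ge0$, define*

$$
|\varphi|_M=\int\mathbb E[\mathcal B\varphi(b,R')\mid b]\,df,\qquad |\psi|_W=\int\mathbb E[\mathcal A\psi(a,R)\mid a]\,dn .
$$

*Then*

$$
\int(1-g(a,0))\,dn=\int(1-h(b,0))\,df, \tag{8}
$$

$$
\begin{aligned}
|g\,\mathcal A\psi|_M&=|\psi|_W-\int g(a,0)\,\mathcal A\psi(a,0)\,dn,\\
|h\,\mathcal B\varphi|_W&=|\varphi|_M-\int h(b,0)\,\mathcal B\varphi(b,0)\,df .
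\end{aligned} \tag{9}
$$

*Proof.* Fix $a$, and consider the measure $\sum_yf_ym_{xy}\,\mathbb P_{xy}(\bar U(R')\in\cdot\mid\theta)$ on $(0,\infty)$. By (1) and (a), its mass above $u$ is $\mathcal Ah(a,u)=-\log g(a,u)$, which is continuous in $u$. Multiplying the measure by $g(a,u)$ therefore gives $dg(a,u)$ on $(0,\infty)$. Hence

$$
\sum_yf_ym_{xy}\,\mathbb E_{xy}\big[(g\varphi)(a,\bar U(R'));\,\bar U(R')>0\mid\theta\big]=\mathbb E[\varphi(a,R);\,R>0\mid a]. \tag{10}
$$

By the definition of $\mathcal B$, the integral of the left side with respect to $dn$ is $|g\varphi|_M$.

With $\varphi=1$, this integral is $\sum_{x,y}n_xf_ym_{xy}\,\mathbb P_{xy}(R<\bar U(R'))$, and by (10) it equals the left side of (8). By (1) and symmetry it also equals the right side.

With $\varphi=\mathcal A\psi$, equation (10) gives the first line of (9), because $\mathbb P(R=0\mid a)=g(a,0)$. The second line is symmetric. ∎

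### Proof of Proposition 2.2

*Step 1: existence and uniqueness.* Set $g_0=h_0=1$ and

$$
g_{r+1}=\exp(-\mathcal Ah_r),\qquad h_{r+1}=\exp(-\mathcal Bg_r).
$$

The recursion reverses order. The even iterates therefore decrease to limits $g^+,h^+$, and the odd iterates increase to limits $g^-\le g^+$ and $h^-\le h^+$. By dominated convergence, $(g^+,h^-)$ and $(g^-,h^+)$ solve (2). All iterates and limits are nondecreasing in the utility argument, so by (a) they are distribution functions with no atoms except at zero. Any bounded measurable solution takes values in $(0,1]$, and by induction it lies between the odd and even iterates.

We close the gap with the counting argument of the rural hospital theorem (McVitie and Wilson, 1970; see also Arnosti, 2022). Applying (8) to both solutions and subtracting gives

$$
\int(g^+-g^-)(a,0)\,dn=-\int(h^+-h^-)(b,0)\,df .
$$

Both integrands are nonnegative, so both integrals vanish. Thus $\mathcal A(h^+-h^-)(a,0)=0$ for almost every man. By (b), $g^+(a,\cdot)=g^-(a,\cdot)$ for these men. By (c), $h^+=h^-$ everywhere, and then $g^+=g^-$ everywhere. So the solution $(g,h)$ is unique, and $(g_r,h_r)\to(g,h)$ pointwise.

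*Step 2: local bounds in a finite market.* We use a message recursion of the kind studied by Bayati, Shah and Sharma (2008). For each acquainted pair $ij$, set $R_0^{ij}=R_0^{ji}=0$ and

$$
R^{ij}_{r+1}=\max\Big\{0,\ \max_{j'\ne j}\bar U_{ij'}(R_r^{j'i})\Big\},
$$

where $j'$ ranges over the acquaintances of $i$. Define $R_{r+1}^{ji}$ symmetrically.

Almost surely, for every married pair in every stable outcome,

$$
v_j\ge R_r^{ji}\ \Longrightarrow\ u_i\le\bar U_{ij}(R_r^{ji}). \tag{11}
$$

Under (T) this follows from $u_i+v_j=U_{ij}$. Under (N), $R_r^{ji}$ is either zero or $j$'s utility from another man. It therefore almost surely differs from $v_j=V_{ij}$, so the premise is strict and $\bar U_{ij}(R_r^{ji})=U_{ij}=u_i$.

We claim that, for every $r$ and on both sides,

$$
ij\text{ married}\ \Rightarrow\ u_i\ge R^{ij}_{2r},\qquad ij\text{ not married}\ \Rightarrow\ u_i\le R^{ij}_{2r+1}. \tag{12}
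$$

The first implication holds for $r=0$. Suppose it holds for some $r$, and let $ij$ be unmarried. Either $i$ is single and $u_i=0$, or he is married to some $j'\ne j$. In the latter case (11) gives $u_i\le\bar U_{ij'}(R_{2r}^{j'i})$. This proves the second implication for $r$.

Now let $ij$ be married. For every other acquaintance $j'$, the pair $ij'$ is unmarried, so stability gives

$$
u_i\ge\bar U_{ij'}(v_{j'})\ge\bar U_{ij'}(R_{2r+1}^{j'i}).
$$

This proves the first implication for $r+1$, and (12) follows.

Combining (11), (12) and stability,

$$
\mathbf 1\{R^{ij}_{2r+1}<\bar U_{ij}(R^{ji}_{2r+1})\}\ \le\ \mathbf 1\{ij\text{ married}\}\ \le\ \mathbf 1\{R^{ij}_{2r}\le\bar U_{ij}(R^{ji}_{2r})\}. \tag{13}
$$

*Step 3: the limit.* Fix $r$ and condition on $ij$ being acquainted. The variables $R_r^{ij}$ and $R_r^{ji}$ depend only on the part of the acquaintance graph within distance $r$ of the pair. Explore that part one agent at a time. Its expected size is bounded in $N$, so the probability of reaching an agent twice tends to zero. The binomial numbers of new acquaintances converge to independent Poisson numbers. Since traits and utilities are independent of the graph, the two explored neighborhoods converge in total variation to independent marked Poisson trees.

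On these trees, the messages have conditional distribution functions $g_r$ and $h_r$. Indeed, by induction and (1), the number of women $j'$ with $\bar U_{ij'}(R_r^{j'i})>u$ is Poisson with mean $\mathcal Ah_r(a,u)$. Given $(a,b)$, the two messages and $(U_{ij},V_{ij})$ are independent, so the event $R_r^{ij}=\bar U_{ij}(R_r^{ji})$ has probability zero.

The same exploration from two disjoint pairs yields independent limits, and overlapping pairs contribute only $O(N)$ to second moments. By Chebyshev's inequality, the two bounds in (13), summed over acquainted $xy$ pairs and divided by $N$, converge in probability to

$$
n_xf_ym_{xy}B_{xy}(g_{2r+1},h_{2r+1})\quad\text{and}\quad n_xf_ym_{xy}B_{xy}(g_{2r},h_{2r}).
$$

By Step 1 and dominated convergence, both tend to $\mu_{xy}(\pi)$ as $r\to\infty$. ∎

### Proof of Proposition 3.1

Fix nonnegative $(\pi,m)$, with solution $(g,h)$. The map

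$$
\Psi(\tilde g;\pi,m)=\tilde g-\exp\{-\mathcal A\exp(-\mathcal B\tilde g)\}
$$

is analytic, because bounded measurable functions form a Banach algebra and $\mathcal A,\mathcal B$ are polynomial in $(\pi,m)$. Its derivative in $\tilde g$ at $g$ is $I-L$, where

$$
L\varphi=g\,\mathcal A(h\,\mathcal B\varphi).
$$

We show that the positive operator $L$ has spectral radius less than one. By (9), for every $\varphi\ge0$,

$$
|L\varphi|_M\ \le\ |h\,\mathcal B\varphi|_W\ =\ |\varphi|_M-\int h(b,0)\,\mathcal B\varphi(b,0)\,df . \tag{14}
$$

Let $\bar m=\max m_{xy}$, and choose $c>0$ with $\sum_xn_xm_{xy}\le c$ for all $y$. Then $h\ge e^{-c}$.

*Case (N).* For $\varphi\ge0$, put $J=\int\mathcal B\varphi(b,0)\,df$. The function $\mathcal B\varphi(b,\cdot)$ is nonincreasing, and $\mathbb P(R'=0\mid b)\ge e^{-c}$. Therefore

$$
e^{-c}J\le|\varphi|_M\le J,\qquad \|L\varphi\|\le\bar mJ .
$$

With (14), this gives $|L\varphi|_M\le(1-e^{-c})|\varphi|_M$ and $\|L\varphi\|\le\bar me^c|\varphi|_M$. By positivity,

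$$
\|L^{r+1}\|=\|L^{r+1}1\|\le\bar me^c(1-e^{-c})^r\,|1|_M .
$$

The spectral radius is thus at most $1-e^{-c}$.

*Case (T).* We first show that $L^2$ is compact. Take a bounded sequence $(\varphi_s)$. The space $L^1(\sum_xP_x\otimes du)$ is separable, so a subsequence converges weak\*. After subtracting a bounded measurable version of the limit, we may assume that the limit is zero.

For each $(b,v)$, the number $\mathcal B\varphi_s(b,v)$ is the integral of $\varphi_s$ against a fixed integrable kernel, so it tends to zero. By dominated convergence, the bounded sequence $\chi_s=L\varphi_s$ tends to zero pointwise.

Now split the integral that defines $\mathcal B\chi_s(b,v)$ at $u=T$. Use $k\le\bar k$ on the lower part, and $\int_T^\infty k(u+v|a,b)\,du\le\mathbb P(U>T\mid a,b)$ on the upper part. Neither bound depends on $v$, so

$$
\|L\chi_s\|\le\bar m\sum_{x,y}n_xf_ym_{xy}\Big(\bar k\,\mathbb E_{xy}\int_0^T|\chi_s(a,u)|\,du+\|\chi_s\|\,\mathbb P_{xy}(U>T)\Big).
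$$

Letting $s\to\infty$ and then $T\to\infty$ gives $\|L^2\varphi_s\|\to0$. This proves compactness.

Suppose that the spectral radius $\varrho$ of $L$ is at least one. The Krein–Rutman theorem gives a nonzero $\varphi\ge0$ with $L^2\varphi=\varrho^2\varphi$. Applying (14) twice,

$$
|\varphi|_M\le|L^2\varphi|_M\le|L\varphi|_M\le|\varphi|_M-\int h(b,0)\,\mathcal B\varphi(b,0)\,df .
$$

Hence $\mathcal B\varphi(b,0)=0$ for almost every woman. By (b) and (c), $L\varphi=0$ everywhere. This contradicts $L^2\varphi=\varrho^2\varphi\ne0$.

*Conclusion.* In both cases $I-L$ is invertible, so $\Psi=0$ has an analytic solution near $(\pi,m)$. At nonnegative parameter values, this solution coincides with the unique solution in Proposition 2.2. Thus $g$ is analytic on the closed orthant. So are $h=\exp(-\mathcal Bg)$ and $\sigma_{xy}=B_{xy}(g,h)$.

If two structures generate the same data, their functions $m_{xy}\sigma_{xy}=\mu_{xy}/(n_xf_y)$ agree on $\mathcal P$. They then agree on $(0,\infty)^d$ by the result on zero sets, and on its closure by continuity. The same holds for $p_{xy}$ and $q_{xy}$. ∎

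### Proof of Proposition 3.4

Set $\lambda_{xy}=m_{xy}\bar\beta_{xy}$ under (N), and $\lambda_{xy}=m_{xy}$ under (T). Assumption 3.3 implies $\bar\beta_{xy}>0$, so $\lambda_{xy}=0$ exactly when $m_{xy}=0$.

Take $n=0$. Then $\mathcal B=0$, so $h=1$ and $R'=0$. Put $t_y=\lambda_{xy}f_y$. Using Assumption 3.2 in case (N), we have

$$
g(a,u)=\exp\Big\{-\sum_yt_yS_{xy}(u|\theta)\Big\}
$$

for $P_x$-almost every $\theta$. By continuity, this holds for all $u\ge0$ simultaneously. Substituting into (3), again with Assumption 3.2, and using (10) with $\varphi=1$, we obtain

$$
p_{xy}(0,f)=D_{xy}(t),\qquad p_{x0}(0,f)=\int\exp\Big\{-\sum_yt_y\alpha_{xy}(\theta)\Big\}\,dP_x(\theta). \tag{15}
$$

The left sides are identified by Proposition 3.1.

Let $f$ have a single nonzero coordinate $f_y$. The second equation in (15) is then the Laplace transform of $\lambda_{xy}\alpha_{xy}(\theta)$, so it determines that variable's distribution. By Assumption 3.3, the essential supremum of the variable is $\lambda_{xy}$. If it is zero, then $m_{xy}=0$. Otherwise, dividing by it identifies the distribution of $\alpha_{xy}(\theta)$.

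The same argument at $f=0$ identifies the distribution of $\beta_{xy}(\omega)$, and hence $\bar\beta_{xy}$. We recover $m_{xy}=\lambda_{xy}/\bar\beta_{xy}$ under (N), and $m_{xy}=\lambda_{xy}$ under (T). This proves parts 1 and 2.

Since $\lambda$ is known, the first equation in (15) identifies $D_{xy}(t)$ for every $t\ge0$ supported on $\{y':m_{xy'}>0\}$. Given $\theta$, a man's utilities from distinct randomly drawn women are independent and atomless. Thus $\rho_x(y|\kappa)=0$ if $\kappa_y=0$, and otherwise

$$
\rho_x(y|\kappa)=\kappa_y\,\mathbb E_{xy}\Big[\prod_{y'}\big(1-S_{xy'}(U|\theta)\big)^{\kappa_{y'}-\mathbf 1\{y'=y\}};\,U>0\Big].
$$

Summing over $\kappa$ and comparing with (4) gives

$$
\sum_\kappa\rho_x(y|\kappa)\prod_{y'}\frac{t_{y'}^{\kappa_{y'}}}{\kappa_{y'}!}=\exp\Big\{\sum_{y'}t_{y'}\Big\}\,D_{xy}(t).
$$

The power series converges everywhere, so the right side determines its coefficients for all the menus in part 3. The argument for women is symmetric. ∎

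### Proof of Corollary 3.5

Take the individual-specific shocks as the traits. In case (N), Assumptions 2.1 and 3.2 follow from the absence of atoms and from independence.

In both cases $\alpha_{xy}(\theta)\to1$, as $\varepsilon_{i0}\to-\infty$ or $\varepsilon_{iy}\to\infty$ respectively, and similarly for $\beta_{xy}$. Full support then gives Assumption 3.3. Proposition 3.4 identifies $m_{xy}$, $\bar\alpha_{xy}$ and $\bar\beta_{xy}$.

Under (N), the last two are known strictly increasing functions of $u_{xy}$ and $v_{xy}$ respectively. Under (T), $\bar\alpha_{xy}$ is a known strictly increasing function of $\Phi_{xy}$. ∎

### Proof of Proposition 3.6

The operators $\mathcal A,\mathcal B$ and the product $m_{xy}B_{xy}$ depend on the structure only through the trait distributions and the measures

$$
m_{xy}\,\mathbb P\big((U,V)\in\cdot\mid a,b\big)\quad\text{restricted to }(0,\infty)^2 .
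$$

Both constructions leave these unchanged.

For part 1, divide the meeting rates by $\gamma$. Independently for each pair, with probability $1-\gamma$, replace $U$ by an independent uniform draw from $(-1,0)$. Under (T), replace $V$ by the same draw. Assumptions 2.1 and 3.2 are preserved.

For part 2, take one type on each side, with traits uniform on $(0,1)$. In the first structure, the meeting rate is $m$, and $U,V$ are uniform on $(0,1)$, independently of each other and of the traits. In the second, the meeting rate is $m/\gamma$. Each pair draws $(U,V)$ as before, and then, with probability $1-\gamma$, the utility of the partner with the lower trait changes sign.

The acceptance rates equal one in the first structure. In the second they are $\gamma+(1-\gamma)\theta$ and $\gamma+(1-\gamma)\omega$. Both structures satisfy Assumption 3.3. ∎

### Proof of Proposition 3.8

*Part 1.* Recall that $p_{xy}=f_ym_{xy}\sigma_{xy}$ and $q_{xy}=n_xm_{xy}\sigma_{xy}$. At $\pi=0$, with coordinates ordered as $(f,n)$, the Jacobian in Condition 3.7 is diagonal. Each diagonal entry has the form $m_{x'y'}\mathbb P_{x'y'}(U>0,V>0)$, which is positive because $\mu_{x'y'}$ is positive on the open orthant.

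By Proposition 3.1, the determinant is analytic on the closed orthant. It is nonzero near the origin, so its zero set has measure zero.

*Part 2.* By (4), $\partial D_{xy'}/\partial t_y\le0$ for $y'\ne y$. Also $\sum_{y'}D_{xy'}(t)=1-\int e^{-t\cdot\alpha_{x\cdot}(\theta)}\,dP_x(\theta)$, since a man marries exactly when he has an acceptable offer. Hence

$$
\sum_{y'}\frac{\partial D_{xy'}}{\partial t_y}=\int\alpha_{xy}(\theta)\,e^{-t\cdot\alpha_{x\cdot}(\theta)}\,dP_x(\theta)>0. \tag{16}
$$

The Jacobian of $D_{x\cdot}$ is therefore strictly diagonally dominant by columns. So $E^x$ has an inverse $\Gamma^x$, and likewise $F^y$ has an inverse $\Delta^y$.

By Proposition 3.1, $X$ and $Y$ are differentiable in $(\pi,m)$. Differentiating the logarithms in (5) and eliminating $X$ and $Y$ gives

$$
d\log m_{xy}+d\log\mu_{xy}=\sum_{y'}\Gamma^x_{yy'}\,d\log p_{xy'}+\sum_{x'}\Delta^y_{xx'}\,d\log q_{x'y}. \tag{17}
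$$

Hold $m$ fixed and vary each coordinate of $\pi$. For each $(x,y)$, this yields $d$ linear equations in the $d$ unknowns $(\Gamma^x_{y\cdot},\Delta^y_{x\cdot})$. The coefficients are observed, and Condition 3.7 makes the solution unique. Thus $\Gamma^x$, $\Delta^y$ and their inverses are determined.

Next hold $\pi$ fixed and vary $m$. Then $d\log p=d\log q=d\log\mu$, and (17) reads $d\log m=H\,d\log\mu$ for a known square matrix $H$. Since this holds in every direction, $H$ is invertible and $\partial\log\mu/\partial\log m=H^{-1}$.

*Part 3.* Evaluate (16) at $t=X_{x\cdot}$ and multiply by $X_{xy}/p_{x0}$. This gives

$$
\frac{\sum_{y'}p_{xy'}E^x_{y'y}}{p_{x0}}=X_{xy}\,\frac{\int\alpha_{xy}\,e^{-t\cdot\alpha_{x\cdot}}\,dP_x}{\int e^{-t\cdot\alpha_{x\cdot}}\,dP_x}\le X_{xy},
$$

with equality if $\alpha_{xy}=1$ almost surely. The corresponding expression for women is at most $Y_{xy}$, with equality if $\beta_{xy}=1$ almost surely. The last equation in (5) now gives (6). ∎

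### Proof of Proposition 3.9

Define

$$
\phi_{xy}(\ell)=\mathbb E_{xy}\,g\big((x,\ell,\theta),U\big),\qquad \phi^*_{xy}(\ell')=\mathbb E_{xy}\,h\big((y,\ell',\omega),V\big).
$$

Both are positive. By separability and (7),

$$
M_{xy}(\ell,\ell')=m_{xy}(\ell,\ell')\,\phi_{xy}(\ell)\,\phi^*_{xy}(\ell'). \tag{18}
$$

The restrictions on the meeting rates imply that the bracket in the definition of $\xi_{xy}(\ell)$ equals $\big(\phi_{xy}(1)/\phi_{xy}(\ell)\big)^2$.

A man of type $(x,\ell)$ receives on average

$$
X_{xy}(\ell)=\sum_{\ell'}f_{y\ell'}\,m_{xy}(\ell,\ell')\,\phi^*_{xy}(\ell')
$$

offers from women of type $y$. By (18), he marries such a woman with probability $X_{xy}(\ell)\phi_{xy}(\ell)$. Hence $\xi_{xy}(\ell)=X_{xy}(\ell)\,\phi_{xy}(1)$.

Since everyone is acceptable, he stays single with probability $\exp\{-\sum_yX_{xy}(\ell)\}$. Therefore

$$
\sum_y\xi_{xy}(\ell)\,\frac1{\phi_{xy}(1)}=-\log p_{x\ell,0},\qquad \ell=1,\dots,K .
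$$

By the rank condition, this linear system determines every $\phi_{xy}(1)$, and with it every $\phi_{xy}(\ell)$ and $X_{xy}(\ell)$. The same argument determines $\phi^*_{xy}(\ell')$ and the offers received by women. Equation (18) then gives $m_{xy}(\ell,\ell')$. ∎

## References

Agarwal, N. and P. Somaini (2022): "Demand Analysis under Latent Choice Constraints," NBER working paper.

Aguiar, V. H. and D. Hong (2026): "The Attention Cost of Stable Matching," arXiv:2609.09693.

Aldous, D. (2001): "The ζ(2) Limit in the Random Assignment Problem," *Random Structures & Algorithms*, 18, 381–418.

Alvarez, L., C. Pinto, and V. Ponczek (2022): "Homophily in Preferences or Meetings? Identifying and Estimating an Iterative Network Formation Model," arXiv:2201.06694.

Angelis, G. and Y. Bramoullé (2026): "The Matching Function: A Unified Look into the Black Box," arXiv:2605.09747.

Arnosti, N. (2015): "Short Lists in Centralized Clearinghouses," *Proceedings of the ACM Conference on Economics and Computation*.

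Arnosti, N. (2022): "A Continuum Model of Stable Matching with Finite Capacities," arXiv:2205.12881.

Bayati, M., D. Shah, and M. Sharma (2008): "Max-Product for Maximum Weight Matching: Convergence, Correctness, and LP Duality," *IEEE Transactions on Information Theory*, 54, 1241–1251.

Belot, M. and M. Francesconi (2013): "Dating Preferences and Meeting Opportunities in Mate Choice Decisions," *Journal of Human Resources*, 48, 474–508.

Chiappori, P.-A., D. L. Nguyen, and B. Salanié (2026): "The Econometrics of Matching with Transferable Utility: A Progress Report," arXiv:2604.16127.

Chiappori, P.-A. and B. Salanié (2016): "The Econometrics of Matching Models," *Journal of Economic Literature*, 54, 832–861.

Choo, E. and A. Siow (2006): "Who Marries Whom and Why," *Journal of Political Economy*, 114, 175–201.

Currarini, S., M. O. Jackson, and P. Pin (2010): "Identifying the Roles of Race-Based Choice and Chance in High School Friendship Network Formation," *Proceedings of the National Academy of Sciences*, 107, 4857–4861.

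Dagsvik, J. K. (2000): "Aggregation in Matching Markets," *International Economic Review*, 41, 27–58.

Deimling, K. (1985): *Nonlinear Functional Analysis*, Springer.

Diamond, W. and N. Agarwal (2017): "Latent Indices in Assortative Matching Models," *Quantitative Economics*, 8, 685–728.

Fox, J. T., K. Kim, S. P. Ryan, and P. Bajari (2012): "The Random Coefficients Logit Model Is Identified," *Journal of Econometrics*, 166, 204–212.

Fox, J. T., C. Yang, and D. H. Hsu (2018): "Unobserved Heterogeneity in Matching Games," *Journal of Political Economy*, 126, 1339–1373.

Gale, D. and L. S. Shapley (1962): "College Admissions and the Stability of Marriage," *American Mathematical Monthly*, 69, 9–15.

Galichon, A. and B. Salanié (2022): "Cupid's Invisible Hand: Social Surplus and Identification in Matching Models," *Review of Economic Studies*, 89, 2600–2629.

Gamarnik, D., T. Nowicki, and G. Swirszcz (2006): "Maximum Weight Independent Sets and Matchings in Sparse Random Graphs," *Random Structures & Algorithms*, 28, 76–106.

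Goussé, M., N. Jacquemet, and J.-M. Robin (2017): "Marriage, Labor Supply, and Home Production," *Econometrica*, 85, 1873–1919.

He, Y., S. Sinha, and X. Sun (2024): "Identification and Estimation in Many-to-One Two-Sided Matching without Transfers," *Econometrica*, 92, 749–774.

Hitsch, G. J., A. Hortaçsu, and D. Ariely (2010): "Matching and Sorting in Online Dating," *American Economic Review*, 100, 130–163.

Jaffe, S. and S. Weber (2019): "The Effect of Meeting Rates on Matching Outcomes," *Economic Theory*, 67, 363–378.

Kalmijn, M. (1998): "Intermarriage and Homogamy: Causes, Patterns, Trends," *Annual Review of Sociology*, 24, 395–421.

Matzkin, R. L. (2019): "Constructive Identification in Some Nonseparable Discrete Choice Models," *Journal of Econometrics*, 211, 83–103.

McVitie, D. G. and L. B. Wilson (1970): "Stable Marriage Assignment for Unequal Sets," *BIT*, 10, 295–309.

Menzel, K. (2015): "Large Matching Markets as Two-Sided Demand Systems," *Econometrica*, 83, 897–941.

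Mityagin, B. S. (2020): "The Zero Set of a Real Analytic Function," *Mathematical Notes*, 107, 529–530.

Shapley, L. S. and M. Shubik (1971): "The Assignment Game I: The Core," *International Journal of Game Theory*, 1, 111–130.

Wästlund, J. (2012): "Replica Symmetry of the Minimum Matching," *Annals of Mathematics*, 175, 1061–1091.
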